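\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\O{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\mv}[1]{\overset{#1}{\longleftrightarrow}}
\newcommand{\frm}[2]{\vcenter{\hbox{%
\begin{tikzpicture}[scale=.6,thick,rounded corners=3pt]
\draw[->] #2;
\draw[white,line width=4pt] #1; \draw #1;
\draw[white,line width=4pt] (-.9,2)--(.9,2);
\draw[->] (-.9,2)--(.9,2);
\end{tikzpicture}}}}

\begin{document}

\title[The smallest generating sets of Reidemeister moves]
{The twenty smallest generating sets of Reidemeister moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There are 16 oriented Reidemeister moves, and Polyak showed that 4 of
them, but no fewer, can generate the rest. We find all generating sets
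of 4 moves: there are exactly 20. Eight of them are new and are
counterexamples to earlier classification statements. The four
candidates left open by Ito and Iwamoto do not generate. More
generally, we decide whether a set of any size is generating, provided
that its $\O3$ moves are all cyclic or all braid-like. In particular,
exactly 90 generating sets with a single $\O3$ move are minimal under
inclusion, and 12 of these have six elements.
\end{abstract}

\keywords{Reidemeister moves, link diagrams, Gauss words}
\subjclass[2020]{57K10}

\maketitle

\section{Introduction}\label{s:intro}

By Reidemeister's theorem \cite{Re}, a function of link diagrams is a
link invariant as soon as it is preserved by three local moves $\O1$,
$\O2$, $\O3$. For oriented diagrams these moves come in 16 versions,
and one would like to check as few of them as possible. We use the
names given to them by Polyak \cite{Po}, and identify each move with
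its inverse.

An $\O1$ move creates a kink. Its crossing is positive for $\O1a$,
$\O1b$ and negative for $\O1c$, $\O1d$. Its loop is clockwise for
$\O1a$, $\O1c$ and counter-clockwise for $\O1b$, $\O1d$. A {\em
compatible pair} consists of one of $\O1a$, $\O1d$ and one of $\O1b$,
$\O1c$.

An $\O2$ move creates a bigon. In the {\em parallel} moves $\O2a$,
$\O2b$ the two strands run in the same direction, and the first
crossing they meet is positive for $\O2a$ and negative for $\O2b$. In
the {\em antiparallel} moves the bigon is an oriented cycle,
counter-clockwise for $\O2c$ and clockwise for $\O2d$.

An $\O3$ move has a top, a middle and a bottom strand, and is
determined by the signs of its crossings:
\[
\begin{array}{l|cccccccc}
 &\O3a&\O3b&\O3c&\O3d&\O3e&\O3f&\O3g&\O3h\\ \hline
\text{top--middle}   &+&+&-&+&-&+&-&-\\
\text{top--bottom}   &-&+&-&+&+&-&-&+\\
\text{middle--bottom}&+&+&+&-&+&-&-&-
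\end{array}
\]
The moves $\O3a$ and $\O3h$ are {\em cyclic}: their triangle is an
oriented cycle, clockwise on one side of the move and
counter-clockwise on the other. The remaining six are {\em
braid-like}.

A set $S$ of moves {\em realizes} a move $\O$, written
$S\Rightarrow\O$, if the two sides of $\O$ are connected by isotopies
and moves from $S$ within the disk where $\O$ takes place. A set which
realizes all 16 moves is {\em generating}.

Polyak \cite{Po} proved that $\{\O1a,\O1b,\O2a,\O3a\}$ is generating
and that no smaller set is. He also determined the generating sets of
at most five moves whose only $\O3$ move is $\O3b$: they consist of
$\O2c$, $\O2d$, $\O3b$ and a compatible pair. Caprau and Scott
\cite{CS} extended his example to a list of twelve generating sets of
four moves, and stated that the list is complete. Ito and Iwamoto
\cite{II} returned to the question. They stated that only sixteen
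sets of four moves can be generating, namely those twelve and four
which they left undecided, and they asked whether
$\{\O1c,\O1d,\O2a,\O2b,\O3a\}$ is generating. Both papers exclude all
sets of four moves which contain $\O2c$ or $\O2d$. We show that eight
of the excluded sets do generate, and that the undecided ones do not:

\begin{thm}\label{thm:main}
There are exactly twenty generating sets of four oriented
Reidemeister moves. They are obtained by taking an $\O3$ move, an
$\O2$ move and a pair of $\O1$ moves from one row of the following
table.
\[
\begin{array}{c|c|l}
\O3a&\O2a\text{ or }\O2b&(\O1a,\O1b),\ (\O1a,\O1c),\ (\O1b,\O1d)\\
\O3a&\O2c&(\O1a,\O1b),\ (\O1a,\O1c)\\
\O3a&\O2d&(\O1a,\O1b),\ (\O1b,\O1d)\\ \hline
\O3h&\O2a\text{ or }\O2b&(\O1c,\O1d),\ (\O1a,\O1c),\ (\O1b,\O1d)\\
\O3h&\O2c&(\O1c,\O1d),\ (\O1a,\O1c)\\
\O3h&\O2d&(\O1c,\O1d),\ (\O1b,\O1d)
\end{array}
\]
\end{thm}

The first and fourth rows are the twelve sets of \cite{CS}. The other
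rows come from the sequence in Figure~\ref{fig:key}. Since $\O1a$ and
$\O2c$ realize $\O1d$, it shows that $\O2a$ can be replaced by $\O2c$
in Polyak's set.

\begin{figure}[htb]
\[
\frm{(-.4,0)--(-.4,3)--(0,3)}{(0,3)--(.4,3)--(.4,0)}
\mv{\O2c}
\frm{(-.4,0)--(.4,.7)--(-.4,1.5)--(-.4,3)--(0,3)}
    {(0,3)--(.4,3)--(.4,1.5)--(-.4,.7)--(.4,0)}
\mv{\O3a}
\frm{(-.4,0)--(.4,.7)--(.4,2.2)--(-.4,2.8)--(-.4,3.3)--(0,3.3)}
    {(0,3.3)--(.4,3.3)--(.4,2.8)--(-.4,2.2)--(-.4,.7)--(.4,0)}
\mv{\O1a}
\frm{(-.4,0)--(.4,.7)--(.4,3)--(0,3)}
    {(0,3)--(-.4,3)--(-.4,.7)--(.4,0)}
\mv{\O2c}
\frm{(-.4,0)--(.4,.7)--(.4,1.5)--(0,1.5)}
    {(0,1.5)--(-.4,1.5)--(-.4,.7)--(.4,0)}
\mv{\O1d}
\frm{(-.4,0)--(-.4,1.5)--(0,1.5)}{(0,1.5)--(.4,1.5)--(.4,0)}
\]
\caption{\label{fig:key} A realization of $\O2a$}
\end{figure}

Theorem~\ref{thm:main} is a special case of a criterion with no bound
on the number of moves. Call a set {\em unmixed} if its $\O3$ moves
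are all cyclic or all braid-like. Every set with a single $\O3$ move
is unmixed.

\begin{thm}\label{thm:general}
An unmixed set $S$ is generating if and only if it contains a
compatible pair and an $\O3$ move, and meets every bracket in at least
one of the following eight lines.
\[
\begin{array}{rl}
\mathrm{(I)}&[\O2c]\ [\O2d]\\[4pt]
\mathrm{(II)}&[\O3a]\ [\O1a]\ [\O2a,\O2b,\O2c]\\
 &[\O3a]\ [\O1b]\ [\O2a,\O2b,\O2d]\\
 &[\O3h]\ [\O1c]\ [\O2a,\O2b,\O2c]\\
 &[\O3h]\ [\O1d]\ [\O2a,\O2b,\O2d]\\[4pt]
\mathrm{(III)}&[\O3a,\O3h]\ [\O2c,\O2d]\
 [\O2a,\O2b,\O3c,\O3d,\O3e,\O3f]\\[4pt]
\mathrm{(IV)}&[\O2c]\ [\O1a,\O1c]\ [\O2a,\O3e,\O3f]\ [\O2b,\O3c,\O3d]\\
 &[\O2d]\ [\O1b,\O1d]\ [\O2b,\O3e,\O3f]\ [\O2a,\O3c,\O3d]
\end{array}
\]
The ``if'' part holds for all sets, unmixed or not.
\end{thm}

Thus the braid-like moves do not all behave like $\O3b$. The set
$\{\O1a,\O1b,\O2a,\O2c,\O3c\}$ is generating, but it ceases to be so
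when $\O3c$ is replaced by $\O3b$. Adding $\O2b$ then makes it
generating again, and none of the resulting six moves can be dropped.

\begin{cor}\label{cor:count}
Exactly $90$ generating sets with a single $\O3$ move are minimal
under inclusion. Of these, $20$ have four moves, $58$ have five, and
$12$ have six.
\end{cor}

\begin{rem}
These results contradict the completeness statement of \cite{CS} and
several statements in \cite[Section~3]{II}, among them that a minimal
generating set containing $\O2c$ must contain $\O2d$, and that no
minimal generating set has six elements. (We refer to the arXiv
versions.) The non-generation argument in \cite[Section~4.3]{II}
starts from the sequence of signs met by one component as it passes
over another, and asserts that $\O3$ moves preserve this sequence. The
second step of Figure~\ref{fig:key} changes it from $(+,-)$ to
$(-,+)$.
\end{rem}

We do not know whether the word ``unmixed'' can be removed from
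Theorem~\ref{thm:general}. Of the $2^{16}$ sets of moves, 420 remain
undecided; they are described in Remark~\ref{rem:open}.

Section~\ref{sec:gen} contains the proof of the ``if'' part of
Theorem~\ref{thm:general}. In Section~\ref{sec:nongen} we prove the
``only if'' part and deduce Theorem~\ref{thm:main} and
Corollary~\ref{cor:count}.

\section{New generating sets of oriented Reidemeister moves}
\label{sec:gen}

To treat many moves at once, we index them by signs. Let $K_\rho^\e$
be the $\O1$ move with a crossing of sign $\e$, whose loop is
counter-clockwise for $\rho=+$ and clockwise for $\rho=-$:
\[
K_-^+=\O1a,\quad K_+^+=\O1b,\quad K_-^-=\O1c,\quad K_+^-=\O1d.
\]
Put $P_+=\O2a$, $P_-=\O2b$, $A_+=\O2c$, $A_-=\O2d$. Listing the signs
of an $\O3$ move in the order used in the introduction, put
\[
Z^\e=(\e,-\e,\e),\qquad W_+^\e=(-\e,\e,\e),\qquad W_-^\e=(\e,\e,-\e).
\]
So $Z^+=\O3a$, $Z^-=\O3h$, $W_+^+=\O3e$, $W_+^-=\O3f$, $W_-^+=\O3d$
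and $W_-^-=\O3c$.

Two symmetries carry generating sets to generating sets. The {\em
mirror} switches all crossings. It sends $K_\rho^\e$, $P_\delta$,
$A_\rho$, $Z^\e$, $W_\tau^\e$ to $K_\rho^{-\e}$, $P_{-\delta}$,
$A_\rho$, $Z^{-\e}$, $W_{-\tau}^{-\e}$, and exchanges $\O3b$ with
$\O3g$. The {\em flip} is the mirror followed by a reflection of the
plane. It sends the same moves to $K_{-\rho}^\e$, $P_\delta$,
$A_{-\rho}$, $Z^\e$, $W_{-\tau}^\e$, and fixes $\O3b$ and $\O3g$. Both
symmetries preserve each of the conditions (I)--(IV).

Most diagrams in this section look like those in Figure~\ref{fig:key}.
One strand has an upward and a downward leg, joined at the top by a
cap. The other strand, $X$, is horizontal. A horizontal level has {\em
type} $+$ if the upward leg is on the right there, and type $-$ if it
is on the left. We record a diagram from bottom to top by a word in
the following symbols:
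\begin{itemize}
\item $s_\rho^\e$ is a crossing of the two legs, of sign $\e$, with
type $-\rho$ below it and type $\rho$ above it;
\item $c_\rho$ is the cap, with type $\rho$ below it;
\item $x$ is the strand $X$. It crosses both legs if it precedes the
cap in the word, and crosses nothing if it follows the cap.
\end{itemize}
At $s_\rho^\e$ the upward leg is the overpass exactly when $\e=-\rho$.
The moves which do not involve $X$ read
\[
K_\rho^\e:\ s_\rho^\e c_\rho\leftrightarrow c_{-\rho},\qquad\qquad
A_\rho:\ s_\rho^\e s_{-\rho}^{-\e}\leftrightarrow\text{empty word}.
\]

The strand $X$ is specified by two signs. It runs from right to left
if $\kappa=+$ and from left to right if $\kappa=-$, so it is parallel
to $c_\kappa$. It lies over both legs if $\tau=+$ and under both if
$\tau=-$. It takes part in the moves
\[
B_\rho:\ x\,c_\rho\leftrightarrow c_\rho\,x,\qquad\qquad
U_\rho^\e:\ x\,s_\rho^\e\leftrightarrow s_\rho^\e\,x.
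\]
The crossing of $X$ with the upward leg has sign $-\kappa\tau$, and
its crossing with the downward leg has sign $\kappa\tau$. Hence the
signs of $U_\rho^\e$ are $(\e\rho\kappa,-\e\rho\kappa,\e)$ for
$\tau=+$ and $(\e,-\e\rho\kappa,\e\rho\kappa)$ for $\tau=-$, and we
obtain
\[
B_\kappa=P_{-\kappa\tau},\qquad B_{-\kappa}=A_{-\kappa},\qquad
U_\kappa^\e=Z^\e,\qquad U_{-\kappa}^\e=W_\tau^\e.
\]

The first two lemmas are known. They go back to \"Ostlund \cite{Oe}
and Polyak \cite{Po}; further cases appear in \cite{CS}, and all cases
in \cite{II}.

\begin{lem}\label{lem:kink}
We have $K_\rho^\e,A_{-\rho}\Rightarrow K_{-\rho}^{-\e}$.
Consequently, a compatible pair together with $A_\rho$ realizes both
$K_\rho^+$ and $K_\rho^-$.
\end{lem}

\begin{proof}
The first claim is given by
\[
c_\rho\mv{A_{-\rho}}s_{-\rho}^{-\e}s_\rho^\e c_\rho
\mv{K_\rho^\e}s_{-\rho}^{-\e}c_{-\rho}.
\]
For the second, note that for each $\e$ a compatible pair contains
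$K_\rho^\e$ or $K_{-\rho}^{-\e}$.
\end{proof}

\begin{lem}\label{lem:old}
For all values of the signs,
\begin{align}
K_\rho^\e,\ Z^\e,\ P_\delta&\ \Rightarrow\ A_{-\rho},\label{eq:1}\\
K_\rho^\e,\ W_\tau^\e,\ A_\rho&\ \Rightarrow\ P_{\rho\tau}.\label{eq:2}
\end{align}
\end{lem}

\begin{proof}
The sequence
\[
x\,c_{-\rho}\mv{K_\rho^\e}x\,s_\rho^\e c_\rho
\mv{U_\rho^\e}s_\rho^\e\,x\,c_\rho
\mv{B_\rho}s_\rho^\e c_\rho\,x\mv{K_\rho^\e}c_{-\rho}\,x
\]
realizes $B_{-\rho}$. Take $\kappa=\rho$, $\tau=-\rho\delta$ for
\eqref{eq:1}, and $\kappa=-\rho$ for \eqref{eq:2}.
\end{proof}

The next lemma is the source of the new generating sets. It reverses
the passage from $B_\rho$ to $B_{-\rho}$: the crossing needed for the
$\O3$ move is now created by an $\O2$ move between the two legs. For
curves without crossing information, Ito and Takimura \cite{IT2}
proved the related fact that kinks, antiparallel moves and cyclic
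moves connect any two knot projections.

\begin{lem}\label{lem:new}
For all values of the signs,
\begin{align}
K_\rho^\e,\ Z^\e,\ A_{-\rho}&\ \Rightarrow\ P_\delta,\label{eq:3}\\
K_\rho^\e,\ W_\tau^\e,\ A_{-\rho},\ P_{\rho\tau}
&\ \Rightarrow\ A_\rho.\label{eq:4}
\end{align}
\end{lem}

\begin{proof}
Consider the sequence
\begin{align*}
x\,c_\rho&\mv{A_{-\rho}}s_{-\rho}^{-\e}s_\rho^\e\,x\,c_\rho
\mv{U_\rho^\e}s_{-\rho}^{-\e}\,x\,s_\rho^\e c_\rho
\mv{K_\rho^\e}s_{-\rho}^{-\e}\,x\,c_{-\rho}\\
&\mv{B_{-\rho}}s_{-\rho}^{-\e}c_{-\rho}\,x
\mv{K_{-\rho}^{-\e}}c_\rho\,x.
\end{align*}
By Lemma~\ref{lem:kink} its last step is realized by $K_\rho^\e$ and
$A_{-\rho}$. Hence
$K_\rho^\e,U_\rho^\e,A_{-\rho},B_{-\rho}\Rightarrow B_\rho$. Take
$\kappa=\rho$, $\tau=-\rho\delta$ for \eqref{eq:3}, and $\kappa=-\rho$
for \eqref{eq:4}.
\end{proof}

Figure~\ref{fig:key} shows the case $\rho=\kappa=-$, $\e=\tau=+$. We
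need two more known facts, see \cite{Po,II}.

\begin{lem}\label{lem:braid}
The moves $P_+$, $P_-$ and any one braid-like move realize all six
braid-like moves.
\end{lem}

\begin{proof}
In terms of the braid generators, the braid-like moves are
$\sigma_1^a\sigma_2^b\sigma_1^c\leftrightarrow
\sigma_2^c\sigma_1^b\sigma_2^a$, where $(a,b,c)$ is a non-alternating
triple of signs. Each of the six relators is a cyclic permutation of
$\sigma_1\sigma_2\sigma_1\sigma_2^{-1}\sigma_1^{-1}\sigma_2^{-1}$ or
of its inverse. So each relation implies the others modulo free
cancellations, and free cancellations are the moves $P_\pm$.
\end{proof}

\begin{lem}\label{lem:both}
A compatible pair, $A_+$, $A_-$ and any $\O3$ move form a generating
set.
\end{lem}

\begin{proof}
For $\O3b$ this is Polyak's result quoted in the introduction
\cite[Theorem~1.2]{Po}, and for $\O3g$ it is the mirror of that
result. The sequence
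\[
x\,s_{-\rho}^{-\e}\mv{A_{-\rho}}
s_{-\rho}^{-\e}s_\rho^\e\,x\,s_{-\rho}^{-\e}\mv{U_\rho^\e}
s_{-\rho}^{-\e}\,x\,s_\rho^\e s_{-\rho}^{-\e}\mv{A_\rho}
s_{-\rho}^{-\e}\,x
\]
with $\kappa=-\rho$ gives $A_+,A_-,W_\tau^\e\Rightarrow Z^{-\e}$. So
in the other six cases a cyclic move is available. All $\O1$ moves are
available by Lemma~\ref{lem:kink}, and both parallel moves by
\eqref{eq:3}. We have realized Polyak's generating set
$\{\O1a,\O1b,\O2a,\O3a\}$ or its mirror.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem~\ref{thm:general}]
Let $S$ contain a compatible pair and an $\O3$ move. Case (I) is
Lemma~\ref{lem:both}.

In case (III), $S$ contains some $Z^\e$ and $A_\rho$, so it realizes
$K_\rho^+$ and $K_\rho^-$. It contains a parallel move or realizes one
by \eqref{eq:2}. Now \eqref{eq:1} gives $A_{-\rho}$, and we are in
case (I).

In case (II), $S$ contains some $Z^\e$ and $K_\rho^\e$, and one of
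$P_+$, $P_-$, $A_{-\rho}$. By \eqref{eq:1} and \eqref{eq:3} it
realizes all three, and we are in case (III).

In case (IV), $S$ contains some $A_\rho$ and $K_{-\rho}^\e$, and meets
$\{P_{\rho\tau},W_\tau^+,W_\tau^-\}$ for both values of $\tau$. By
Lemma~\ref{lem:kink} and \eqref{eq:2} it realizes $P_+$ and $P_-$. If
$S$ has a cyclic move, we are in case (III). Otherwise
Lemma~\ref{lem:braid} gives all braid-like moves. Then \eqref{eq:4},
with $-\rho$ in place of $\rho$, gives $A_{-\rho}$, and we are in case
(I).
\end{proof}

\section{The remaining sets of Reidemeister moves}\label{sec:nongen}

We now show that no other unmixed set is generating. Diagrams in this
section are tangle diagrams in a disk, with fixed endpoints. The
argument has three steps.

\begin{list}{}{\leftmargin=2.0cm\labelsep=0.5cm\labelwidth=1.6cm}
\item[\bf Step 1.] Show that a compatible pair, an $\O2$ move and an
$\O3$ move are always needed (Lemma~\ref{lem:basic}).
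\item[\bf Step 2.] Treat the sets whose $\O3$ moves are braid-like
(Lemmas~\ref{lem:noA}--\ref{lem:weights}).
\item[\bf Step 3.] Treat the sets whose $\O3$ moves are cyclic
(Lemmas~\ref{lem:seifert}, \ref{lem:ccw} and \ref{lem:desc}).
\end{list}

Step 1 is standard, see \cite{Oe,Po}. Step 2 adapts the methods of
\cite{Po}. Step 3 requires different arguments.

\begin{lem}\label{lem:basic}
Every generating set contains a compatible pair, an $\O2$ move and an
$\O3$ move.
\end{lem}

\begin{proof}
Creating a kink $K_\rho^\e$ changes the writhe $w$ by $\e$ and the
rotation number $r$ by $\rho$, while $\O2$ and $\O3$ preserve both. A
set without $\O1b$ and $\O1c$ therefore preserves $w+r$, and a set
without $\O1a$ and $\O1d$ preserves $w-r$. Neither is generating.

Without $\O2$ moves, the number of crossings between different strands
is constant. Finally, in a tangle with three strands, follow the first
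strand and write $a$ or $b$ at each crossing with the second or the
third strand, respectively. The resulting element of
$\langle a,b\mid a^2=b^2=1\rangle$ is preserved by $\O1$ and $\O2$. On
the two sides of an $\O3$ move it equals $ab$ and $ba$.
\end{proof}

We turn to Step 2. Smoothing all crossings according to the
orientation turns a diagram into disjoint arcs and circles, which we
call its {\em Seifert curves}.

\begin{lem}\label{lem:noA}
The set of all $\O1$ moves, both parallel moves and all braid-like
moves is not generating.
\end{lem}

\begin{proof}
These moves preserve the way in which the Seifert curves pair up the
endpoints of a tangle. The two sides of $\O2c$ have different
pairings.
\end{proof}

\begin{lem}\label{lem:index}
The set consisting of $\O1b$, $\O1d$, $\O2a$, $\O2b$, $\O2c$ and all
braid-like moves is not generating.
\end{lem}

\begin{proof}
Use the Alexander numbering: label the regions of a diagram by
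integers, so that the label on the left of each edge exceeds the label
on its right by one and a fixed boundary region has label $0$. A move
does not alter the labels outside its disk. Every region reaches
outside this disk, except for the monogon, bigon or triangle of the
move. For the listed moves this inner region is never a clockwise
cycle. So it lies on the left of one of its edges, and has a neighbor
with a smaller label. Hence these moves preserve the smallest label.
Adding a clockwise kink to a trivial arc lowers the smallest label by
one.
\end{proof}

The next lemma uses the positivity argument of \cite[Section~3]{Po},
which applies to three more $\O3$ moves than were considered there.

\begin{lem}\label{lem:weights}
The set consisting of all $\O1$ moves, $\O2a$, $\O2c$, $\O3b$, $\O3e$,
$\O3f$ and $\O3g$ is not generating.
\end{lem}

\begin{proof}
In a tangle with two strands, follow the second strand and list the
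signs of the crossings at which it passes under the first. An $\O1$
move does not affect the list. The moves $\O2a$ and $\O2c$ can only
insert or delete two consecutive entries $(+,-)$. An $\O3$ move can
only interchange the two undercrossings on its bottom strand, and in
$\O3b$, $\O3e$, $\O3f$, $\O3g$ these have equal signs. So the listed
moves preserve the property that all partial sums of the list are
non-negative. The move $\O2b$ turns the empty list into $(-,+)$.
\end{proof}

\begin{cor}\label{cor:braid}
A generating set $S$ without cyclic moves satisfies {\rm(I)} or
{\rm(IV)}.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:noA}, $S$ contains an antiparallel move. If (I)
fails, then after a flip we may assume that $\O2c\in S$ and
$\O2d\notin S$. By Lemma~\ref{lem:index}, $S$ contains $\O1a$ or
$\O1c$. By Lemma~\ref{lem:weights} it meets $\{\O2b,\O3c,\O3d\}$, and
by the mirror of that lemma it meets $\{\O2a,\O3e,\O3f\}$.
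\end{proof}

We begin Step 3 by answering the question of Ito and Iwamoto. The
point is that, starting from a trivial arc, their set never produces a
diagram to which $\O3a$ applies.

\begin{lem}\label{lem:seifert}
The set $\{\O1c,\O1d,\O2a,\O2b,\O3a\}$ is not generating.
\end{lem}

\begin{proof}
Call a diagram {\em non-positive} if, for every two distinct Seifert
curves, the signs of the crossings which join them have sum at most
$0$. A parallel move preserves the Seifert curves, and adds or removes
two crossings of opposite signs joining the same curves. The moves
$\O1c$, $\O1d$ add or remove a Seifert circle together with its only
crossing, which is negative. So these four moves, in both directions,
preserve non-positivity.

Suppose that $\O3a$ applies to a diagram, in either direction. The
boundary of its triangle is an oriented cycle, so it becomes a Seifert
circle. This circle is joined to the other Seifert curves by exactly
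three crossings, whose signs have sum $+1$. Hence the diagram is not
non-positive.

It follows that all diagrams obtained from a trivial arc by the given
moves are non-positive. An arc with one positive kink is not.
\end{proof}

The same proof works for a circle in place of an arc. So these moves
fail even to connect all diagrams of the unknot.

Two sets remain, both containing $\O2c$. We will direct their moves so
that each move destroys a counter-clockwise region, and show that such
steps commute. Uniqueness of reduced forms was used for knot
projections, with first and second moves only, by Ito and Takimura
\cite{IT1}; here the cyclic move is directed as well. We need the
following simple form of the diamond lemma \cite{Ne}.

\begin{lem}\label{lem:diamond}
Let $\to$ be a relation such that, whenever $u\to v_1$ and $u\to v_2$
with $v_1\ne v_2$, there is $v$ with $v_1\to v$ and $v_2\to v$. Call
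$z$ irreducible if no arrow starts at $z$. Then distinct irreducible
elements are not connected by any chain of arrows and inverse arrows.
\end{lem}

\begin{proof}
Let $z$ be irreducible. Induction on $k$ shows that if $u$ reaches $z$
in $k$ steps and $u\to u'$, then $u'$ reaches $z$ in $k-1$ steps. So
the set of elements which reach $z$ is closed under arrows and inverse
arrows. Its only irreducible element is $z$.
\end{proof}

The {\em Gauss word} of a tangle diagram with one strand is obtained
by following the strand and writing $a$ at the overpass and $\bar a$
at the underpass of each crossing $a$. We denote positive crossings by
$p,q$ and negative ones by $m,n$. We allow all words in which each
signed crossing has one overpass and one underpass, whether or not
they come from diagrams, and consider them up to renaming crossings.

Call the letters of the form $n$, $\bar p$ {\em rising}, and those of
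the form $p$, $\bar n$ {\em falling}. A letter is rising when the
other branch crosses our path from left to right. A {\em peak} is a
rising letter immediately followed by a falling one. Distinct peaks of
a word have no common letter.

Each edge of a counter-clockwise region gives a peak, and each edge of
a clockwise region gives a peak written backwards. This determines the
subwords which take part in the moves. For $\O1$ they are
\[
\O1a:\ p\bar p,\qquad \O1b:\ \bar pp,\qquad
\O1c:\ \bar nn,\qquad \O1d:\ n\bar n.
\]
The move $\O2c$ deletes two peaks $np$ and $\bar p\bar n$. A cyclic
move, applied to a counter-clockwise triangle, reverses three peaks,
which lie on its top, middle and bottom strands:
\[
\O3a:\ np,\ \bar pq,\ \bar q\bar n,\qquad\qquad
\O3h:\ np,\ m\bar n,\ \bar p\bar m.
\]

\begin{lem}\label{lem:ccw}
The set $\{\O1b,\O1d,\O2c,\O3a,\O3h\}$ is not generating.
\end{lem}

\begin{proof}
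Define a {\em reduction} of a word to be the deletion of the peaks
listed above for $\O1b$, $\O1d$ or $\O2c$, or the reversal of the
three peaks listed for $\O3a$ or $\O3h$. The peaks may occur in the
word in any order. Each of the given moves changes the Gauss word by a
reduction or its inverse.

Form a graph on the letters of a word by joining the two letters of
each crossing and the two letters of each peak. Every vertex has
degree at most two. The letters of a reduction form a cycle, hence a
whole component of the graph, and this component determines the
reduction. So distinct reductions of a word involve disjoint sets of
letters. Either of them leaves the peaks of the other intact, and
performing both gives the same word in either order. Thus
Lemma~\ref{lem:diamond} applies.

The empty word and the word $p\bar p$ have no peaks, so they are
irreducible and are not connected. Hence $\O1a$ is not realized.
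\end{proof}

The last set contains the clockwise kink $\O1c$, which does not fit
this scheme. We make it invisible by forgetting some of the crossings.
A crossing is {\em descending} if its overpass precedes its underpass.
The {\em descending word} of a diagram is obtained from its Gauss word
by erasing all other crossings.

\begin{lem}\label{lem:desc}
The set $\{\O1b,\O1c,\O1d,\O2c,\O3a\}$ is not generating.
\end{lem}

\begin{proof}
On words in which all crossings are descending, define the following
reductions. The dots stand for subwords which are left unchanged.
\[
\begin{array}{lrcll}
\mathrm{(D1)}&n\bar n&\to&\text{empty word},\\
\mathrm{(D2)}&np\cdots\bar p\bar n&\to&\cdots,\\
\mathrm{(D3)}&np\cdots\bar pq\cdots\bar q\bar n&\to&
 pn\cdots q\bar p\cdots\bar n\bar q,\\
\mathrm{(D4)}&np&\to&pn,&\text{if $\bar n$ precedes $\bar p$},\\
\mathrm{(D5)}&\bar q\bar n&\to&\bar n\bar q,&\text{if $q$ precedes $n$}.
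\end{array}
\]
Each of them deletes or reverses the displayed peaks, and keeps all
crossings descending.

First we check that each of the given moves either preserves the
descending word or changes it by a reduction or its inverse. The
crossings of $\O1b$ and $\O1c$ are not descending, and $\O1d$ gives
(D1). The crossings of $\O2c$ are either both erased or both
descending, and in the latter case we get (D2). For $\O3a$, denote the
top, middle and bottom arcs by $T$, $M$, $B$. On the counter-clockwise
side they carry $np$, $\bar pq$ and $\bar q\bar n$. The effect of the
move depends on the order of these arcs along the strand:
\[
\begin{array}{l|cccccc}
\text{order}&TMB&TBM&MTB&MBT&BTM&BMT\\ \hline
\text{descending}&n,p,q&n,p&n,q&q&p&\text{none}\\
\text{effect}&\mathrm{(D3)}&\mathrm{(D4)}&\mathrm{(D5)}&
 \text{none}&\text{none}&\text{none}
\end{array}
\]

Next we check that a peak of a word takes part in at most one
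reduction.
\begin{itemize}
\item A peak $n\bar m$ can occur only in (D1), with $m=n$.
\item A peak $\bar pq$ can occur only in (D3), and then $n$ is the
letter just before $p$.
\item A peak $np$ can occur only in (D4) if $\bar n$ precedes
$\bar p$. Otherwise it can occur only in (D2) or (D3), and the letter
just after $\bar p$ determines the reduction.
\item A peak $\bar q\bar n$ can occur only in (D5) if $q$ precedes
$n$. Otherwise it can occur only in (D2) or (D3), and the letter just
before $q$ determines the reduction.
\end{itemize}

So two distinct reductions $R$, $R'$ of a word act on disjoint peaks,
and $R$ leaves the peaks of $R'$ intact. If $R'$ is (D4) or (D5), we
must also see that its side condition survives $R$. This condition
says that a certain falling letter precedes a certain rising letter.
Neither letter is deleted by $R$: a crossing deleted by $R$ has both
of its letters in the peaks of $R$, whereas each of the two crossings
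in question has a letter in the peak of $R'$. Moreover, $R$ changes
the order of two letters only when they form a peak, and in a peak the
rising letter comes first. So the condition survives. Hence $R$ and
$R'$ can be performed in either order, with the same result, and
Lemma~\ref{lem:diamond} applies.

The descending words of the two sides of $\O1a$ are the empty word and
$p\bar p$. Both are irreducible, so $\O1a$ is not realized.
\end{proof}

\begin{cor}\label{cor:cyclic}
A generating set $S$ without braid-like moves satisfies {\rm(I)},
{\rm(II)} or {\rm(III)}.
\end{cor}

\begin{proof}
Suppose that all three conditions fail. By Lemma~\ref{lem:basic} and
the mirror symmetry we may assume that $\O3a\in S$.

Assume first that $S$ contains a parallel move. Since (III) fails, $S$
has no antiparallel move. Since (II) fails, it contains neither $\O1a$
nor $\O1b$. So it contains $\O1c$ and $\O1d$, and the failure of (II)
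now excludes $\O3h$. This contradicts Lemma~\ref{lem:seifert}.

Thus $S$ has no parallel move. Since (I) fails, it has exactly one
antiparallel move, and after a flip this is $\O2c$. Since (II) fails,
$\O1a\notin S$, and $S$ does not contain both $\O1c$ and $\O3h$. If
$\O1c\notin S$, we contradict Lemma~\ref{lem:ccw}. If
$\O3h\notin S$, we contradict Lemma~\ref{lem:desc}.
\end{proof}

Lemma~\ref{lem:basic} and Corollaries~\ref{cor:braid} and
\ref{cor:cyclic} give the ``only if'' part of
Theorem~\ref{thm:general}.

\begin{proof}[Proof of Theorem~\ref{thm:main} and
Corollary~\ref{cor:count}]
Let $S$ be a generating set with a single $\O3$ move, minimal under
inclusion. Each line of Theorem~\ref{thm:general} requires at most one
$\O1$ move, and every $\O1$ move of $S$ belongs to a compatible pair
inside $S$. So the $\O1$ moves of $S$ form one compatible pair. It
remains to read off from Theorem~\ref{thm:general} the minimal choices
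of $\O2$ moves.

Let the $\O3$ move be $Z^\e$. With the pair $(K_+^\e,K_-^\e)$, any one
$\O2$ move suffices. With a pair $(K_\rho^+,K_\rho^-)$, the minimal
choices are the single moves $P_+$, $P_-$ and $A_{-\rho}$. With the
pair $(K_+^{-\e},K_-^{-\e})$, they are the five pairs of $\O2$ moves
other than $(P_+,P_-)$. This gives $2(4+2\cdot3)=20$ sets of four
moves, which are those in the table of Theorem~\ref{thm:main}, and
$10$ sets of five moves.

Let the $\O3$ move be braid-like. Condition (I) gives $6\cdot4=24$
sets of five moves. In condition (IV) we choose $A_\rho$ and one of
the three compatible pairs other than $(K_\rho^+,K_\rho^-)$. For
$W_\tau^\e$ we must add $P_{-\rho\tau}$, which gives
$4\cdot2\cdot3=24$ sets of five moves. For $\O3b$ and $\O3g$ we must
add both parallel moves, which gives $2\cdot2\cdot3=12$ sets of six
moves. This proves Corollary~\ref{cor:count}.

By Lemma~\ref{lem:basic}, a generating set of four moves has a single
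$\O3$ move and is minimal under inclusion. Theorem~\ref{thm:main}
follows.
\end{proof}

\begin{rem}\label{rem:open}
Theorem~\ref{thm:general} and Lemma~\ref{lem:basic} decide every set
except those which contain a compatible pair, an $\O2$ move and $\O3$
moves of both kinds, and satisfy none of (I)--(IV). Such sets form two
families. A set of the first family consists of $Z^\e$, $K_+^{-\e}$,
$K_-^{-\e}$, at least one parallel move and at least one braid-like
move. There are $2\cdot3\cdot63=378$ of these. A set of the second
family has a single $\O2$ move $A_\rho$, its braid-like moves are one
or both of $\O3b$, $\O3g$, and it omits $K_{-\rho}^\e$ whenever it
contains $Z^\e$. There are $2\cdot3\cdot7=42$ of these. It would be
interesting to know whether any of these 420 sets is generating.
\end{rem}

\end{document}
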